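\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restateA}{Theorem \ref{thm:random}}
\newtheorem*{restateB}{Theorem \ref{thm:chi}}
\newtheorem*{restateC}{Lemma \ref{lemma:balanced}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Almost all ordered matchings have Ramsey number\\ $n^{3/2+o(1)}$ against a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an ordered matching $M$ on $n$ vertices, $r_<(M,K_3)$ is the least $N$ such that any red/blue coloring of the pairs from $\{1,\dots,N\}$ has an order-preserving red copy of $M$ or a blue triangle. Conlon, Fox, Lee, and Sudakov raised the problem of estimating this number, and found matchings for which it is at least $n^{4/3-o(1)}$. We determine the exponent for almost all matchings: a uniformly random $M$ has $r_<(M,K_3)=n^{3/2}$ up to polylogarithmic factors. In particular, the exponent in the lower bound for the worst case rises from $4/3$ to $3/2$. For random matchings with a fixed interval chromatic number $\chi$, we show that the exponent lies between $\frac32-\frac1{4\chi-2}$ and $\frac32$. This proves a conjecture of Rohatgi, with an exponent that is optimal as $\chi\to\infty$. The lower bounds come from a triangle-free ordered graph which is a nearly optimal Ramsey graph at all scales simultaneously.
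\end{abstract}

\section{Introduction}

The Ramsey number $r(G,H)$ is the least $N$ for which every red/blue coloring of the edges of $K_N$ has a red copy of $G$ or a blue copy of $H$. The case in which $H$ is a triangle has shaped much of the probabilistic method. Erd\H{o}s \cite{Erdos1961} found $r(K_n,K_3)$ up to logarithmic factors, and the results of Ajtai, Koml\'os, and Szemer\'edi \cite{Ajtai1980} and of Kim \cite{Kim1995} together give $r(K_n,K_3)=\Theta(n^2/\log n)$.

An \textit{ordered graph} is a graph with a linear order on its vertices, which we identify with $[n]=\{1,\dots,n\}$. The \textit{ordered Ramsey number} $r_<(G,H)$ is defined like $r(G,H)$, except that copies must respect the order. Its general theory was developed by Conlon, Fox, Lee, and Sudakov \cite{Conlon2017} and by Balko, Cibulka, Kr\'al, and Kyn\v{c}l \cite{Balko2020}; see \cite{BalkoSurvey} for a survey. The order has a strong effect already for \textit{matchings}, by which we mean $1$-regular graphs. An unordered matching has a linear Ramsey number against a triangle, but for ordered matchings the following holds.

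\begin{theorem}[Conlon, Fox, Lee, and Sudakov \cite{Conlon2017}]\label{thm:cfls}
Every ordered matching $M$ on $n$ vertices has $r_<(M,K_3)=O(n^2/\log n)$, and for each even $n$ some such matching has
$$r_<(M,K_3)=\Omega\left((n/\log n)^{4/3}\right).$$
\end{theorem}

The same authors asked whether the upper bound can be lowered to $O(n^{2-\epsilon})$. Later work has concentrated on random matchings with small \textit{interval chromatic number} $\chi_<(M)$, the least number of independent intervals that partition the vertex set. For almost all matchings with $\chi_<(M)=2$, Rohatgi \cite{Rohatgi2019} proved the upper bound $O(n^{24/13})$. Balko and Poljak \cite{Balko2024} improved it to $O(n^{7/4})$ and gave the lower bound $\Omega((n/\log n)^{5/4})$. Chen, Lin, and You \cite{Chen2026} recently raised the latter to $\Omega(n^{4/3}/(\log n)^{1/3})$, which also gains a logarithm over Theorem~\ref{thm:cfls}. To our knowledge, this was the best lower bound for any ordered matching.

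Our main result determines $r_<(M,K_3)$ for almost every ordered matching, up to a power of $\log n$.

\begin{restateA}
If $M$ is chosen uniformly from all ordered matchings on $n$ vertices, then with high probability
$$\frac{n^{3/2}}{\log^7 n}\leq r_<(M,K_3)\leq 256\,n^{3/2}\log n.$$
\end{restateA}

So the exponent $4/3$ in Theorem~\ref{thm:cfls} is not the truth, and the question of Conlon, Fox, Lee, and Sudakov has a negative answer for every $\epsilon>1/2$. For every $\epsilon<1/2$, the bound they ask for holds for almost all matchings. We do not prove it for all matchings.

Rohatgi \cite{Rohatgi2019} conjectured that for each $\chi$ there is an $\epsilon(\chi)>0$ such that almost all matchings with $\chi_<(M)=\chi$ have $r_<(M,K_3)=O(n^{2-\epsilon(\chi)})$. The results above cover only $\chi=2$. Our second result proves the conjecture with any $\epsilon(\chi)<1/2$, and shows that no constant larger than $1/2$ works for all $\chi$.

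\begin{restateB}
Fix $\chi\geq 2$. If $M$ is chosen uniformly from the ordered matchings on $n$ vertices with $\chi_<(M)=\chi$, then with high probability
$$\frac{n^{\frac32-\frac{1}{4\chi-2}}}{\log^8 n}\leq r_<(M,K_3)\leq 64\,n^{3/2}\log n.$$
\end{restateB}

For $\chi=2$ this lowers the exponent $7/4$ of \cite{Balko2024} to $3/2$ and recovers the exponent $4/3$ of \cite{Chen2026}. For $\chi=3$ the lower exponent is already $7/5$.

The lower bounds in \cite{Conlon2017,Balko2024,Chen2026} replace each vertex of a triangle-free Ramsey graph by an interval, and use the fact, observed in \cite{Conlon2017}, that a matching can have an edge between every two intervals of length about $\sqrt n$. We keep both of these steps. The new ingredient is the graph being blown up (Theorem~\ref{thm:multiscale}), which has random edges between intervals of every dyadic length. The use of random dyadic rectangles at all scales is due to Fox \cite{Fox2013}, in his work on Stanley--Wilf limits, and the greedy extraction of a triangle-free subgraph from a random graph goes back to Erd\H{o}s \cite{Erdos1961}. Our task is to show that triangles which mix different scales cost only logarithmic factors.

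The upper bounds come from a short application of the Lov\'asz local lemma. The closest precedent is the recent work of Geneson \cite{Geneson2026}, who uses the local lemma and cell occupancies to bound the F\"uredi--Hajnal limit of a random permutation matrix. Lemma~\ref{lemma:upper} should be viewed as a version of that approach for ordered graphs.

\subsection{Roadmap}

Section~\ref{section:graph} constructs the triangle-free graph. Section~\ref{section:random} treats uniformly random matchings, and Section~\ref{section:chi} treats random matchings with a given interval chromatic number. Section~\ref{section:future} discusses the questions that our methods leave unanswered.

We write $\log$ for the logarithm to base $2$. An event holds \textit{with high probability} if its probability tends to $1$; when matchings are concerned, $n$ runs through the even integers. Neither the constants nor the powers of $\log n$ have been optimized.

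\section{A Multiscale Triangle-Free Graph}\label{section:graph}

Let $d$ be a large integer, and set
\begin{equation}\label{eq:parameters}
B=2^d,\qquad p=\frac{1}{8d\sqrt B},\qquad s=\left\lceil 48d^2\sqrt B\right\rceil.
\end{equation}
Note that $ps\geq 6d$ and $s\leq 49d^2\sqrt B$. For $0\leq j\leq d$, divide $[B]$ into $2^j$ intervals of equal length, called the \textit{blocks of level $j$}. We want a triangle-free graph on $[B]$ in which, at every level, any two disjoint families of $s$ blocks contain a completely joined pair of blocks. At level $d$ alone this is a classical Ramsey property. It shows that $s$ cannot be much smaller, since a triangle-free graph on $B$ vertices has an independent set of size $\lfloor\sqrt B\rfloor$.

Call a level $j$ \textit{active} if $2^j\geq s$. There are at most $d$ active levels. For each of them, independently, let $\Gamma_j$ be a random graph whose vertices are the blocks of level $j$, with each pair present independently with probability $p$. For families $X,Y$ of blocks of level $j$, not necessarily disjoint, let $e_j(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ that are adjacent in $\Gamma_j$. We need two standard properties of these graphs.

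\begin{lemma}\label{lemma:pseudo}
With probability tending to $1$ as $d\to\infty$, the following hold at every active level $j$:
\begin{itemize}
\item[(a)] $\Gamma_j$ has maximum degree at most $4p2^j$;
\item[(b)] $e_j(X,Y)\leq 4p|X||Y|+4d(|X|+|Y|)$ for all $X$ and $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $Z$ counts the successes in at most $m$ independent trials of probability $p$, then $\mathbb{E}[2^Z]\leq(1+p)^m\leq 2^{2pm}$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr[Z\geq 2pm+\lambda]\leq 2^{-\lambda}.
\end{equation}
For (a), take $m=2^j$ and $\lambda=2p2^j\geq 2ps\geq 12d$. There are fewer than $2B$ blocks in total, so (a) fails with probability at most $2B^{-11}$.

For (b), we may assume that $X$ and $Y$ are nonempty. Let $Z$ count the edges of $\Gamma_j$ with one end in $X$ and the other in $Y$, so that $e_j(X,Y)\leq 2Z$. Apply (\ref{eq:tail}) with $m=|X||Y|$ and $\lambda=2d(|X|+|Y|)$. Each level has at most $B^a$ families of size $a$, so (b) fails with probability at most
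$$d\sum_{a,b\geq 1}B^{a+b}B^{-2(a+b)}=\frac{d}{(B-1)^2}.$$
Both failure probabilities tend to $0$.
\end{proof}

Superimposing the graphs $\Gamma_j$ creates many triangles, and an edge of a coarse level typically lies in a large number of them. We therefore give coarse edges priority: an edge of level $j$ may be discarded only because of edges of level at most $j$. The next definition describes the pairs that are at risk.

\begin{definition}
Let $i$ be an active level, and let $x,z$ be blocks whose levels are at least $i$. Write $x\sim_i z$ if the blocks of level $i$ containing $x$ and $z$ are adjacent in $\Gamma_i$. A pair $(x,y)$ of blocks of level $j$ is \textit{obstructed} if there are a block $z$ of level $j$ and active levels $h,i\leq j$ with $x\sim_h z$ and $y\sim_i z$.
\end{definition}

We must show that no two families of $s$ blocks span too many obstructed pairs. The difficulty is that a family of blocks of level $j$ may be clustered, with up to $2^{j-i}$ members inside a single block of level $i$. However, degrees at level $i$ are smaller than degrees at level $j$ by the same factor $2^{j-i}$, and the two effects cancel.

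\begin{lemma}\label{lemma:obstructed}
Suppose that (a) and (b) of Lemma~\ref{lemma:pseudo} hold at every active level. If $S$ and $T$ are families of $s$ blocks of level $j$, then at most $s^2/2$ pairs in $S\times T$ are obstructed.
\end{lemma}

\begin{proof}
We first extend (b) to weights. Let $\alpha,\beta$ be nonnegative integer functions on the blocks of an active level $i$. Put $X_a=\{u:\alpha(u)\geq a\}$ for $1\leq a\leq\|\alpha\|_\infty$ and $Y_b=\{v:\beta(v)\geq b\}$ for $1\leq b\leq\|\beta\|_\infty$. Then $\sum_a|X_a|=\|\alpha\|_1$ and $\sum_b|Y_b|=\|\beta\|_1$. Summing (b) over $a$ and $b$ gives
\begin{align}
\sum_{(u,v):\,uv\in\Gamma_i}\alpha(u)\beta(v)&=\sum_{a,b}e_i(X_a,Y_b)\nonumber\\
&\leq 4p\|\alpha\|_1\|\beta\|_1+4d\big(\|\alpha\|_1\|\beta\|_\infty+\|\alpha\|_\infty\|\beta\|_1\big).\label{eq:weighted}
\end{align}

Now fix active levels $h,i\leq j$. We count the pairs $(x,y)\in S\times T$ for which some $z$ satisfies $x\sim_h z$ and $y\sim_i z$. By exchanging the roles of $S$ and $T$, we may assume that $h\leq i$. For a block $u$ of level $i$, define
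$$\alpha(u)=|\{x\in S:x\sim_h u\}|,\qquad \beta(u)=|\{y\in T:y\subseteq u\}|.$$
Given $x,y,z$ as above, let $u$ and $v$ be the blocks of level $i$ containing $z$ and $y$. Then $uv\in\Gamma_i$, and $x\sim_h u$ because $h\leq i$. So the number of pairs is at most the left-hand side of (\ref{eq:weighted}).

By (a), a block of level $h$ has at most $4p2^h$ neighbors in $\Gamma_h$. Each neighbor contains $2^{i-h}$ blocks of level $i$ and $2^{j-h}$ blocks of level $j$. Hence
$$\|\alpha\|_1\leq 4p2^is,\qquad \|\alpha\|_\infty\leq 4p2^j.$$
Also $\|\beta\|_1=s$ and $\|\beta\|_\infty\leq 2^{j-i}$. Since $2^i\leq 2^j\leq B$, the right-hand side of (\ref{eq:weighted}) is at most
$$16p^2Bs^2+32dpBs=\frac{s^2}{4d^2}+4\sqrt B\,s\leq\frac{s^2}{4d^2}+\frac{s^2}{12d^2}<\frac{s^2}{2d^2}.$$
There are at most $d^2$ choices of $(h,i)$, and the lemma follows.
\end{proof}

We can now build the graph.

\begin{theorem}\label{thm:multiscale}
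There is a constant $d_0$ such that for every $d\geq d_0$, with $B$ and $s$ as in (\ref{eq:parameters}), some triangle-free graph $G_d$ on $[B]$ has the following property. Whenever $S$ and $T$ are disjoint families of $s$ blocks, all of the same level, there are $x\in S$ and $y\in T$ such that every vertex of $x$ is adjacent to every vertex of $y$.
\end{theorem}

\begin{proof}
Start with the empty graph on $[B]$. Go through the active levels $j$ in increasing order, and at each level go through the unordered pairs of distinct blocks in a fixed order. When the pair $xy$ is reached, call it \textit{open} if adding all edges between $x$ and $y$ to the current graph would create no triangle. If it is open and $xy\in\Gamma_j$, add these edges. The final graph $G_d$ is triangle-free.

We claim that a pair $xy$ of level $j$ which is not open is obstructed. Indeed, adding its edges would create a triangle $abc$ with $a\in x$ and $b\in y$. No edge added up to this point lies inside a block of level $j$, so $c\notin x\cup y$. Thus $ac$ and $bc$ were added earlier, at levels $h,i\leq j$. The block $z$ of level $j$ containing $c$ then satisfies $x\sim_h z$ and $y\sim_i z$.

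Fix $S$ and $T$ as in the statement. Their level $j$ is necessarily active. Let $F_{S,T}$ be the event that at least $s^2/2$ pairs in $S\times T$ are open when reached, and that none of these open pairs belongs to $\Gamma_j$. Reveal the random graphs one pair at a time, in the order of the process. Whether a pair is open is known before that pair is revealed, so each open pair belongs to $\Gamma_j$ with conditional probability $p$. Therefore
$$\Pr[F_{S,T}]\leq(1-p)^{s^2/2}\leq 2^{-ps^2/2}\leq B^{-3s}.$$
There are at most $dB^{2s}$ choices of $(S,T)$. So for large $d$ there is an outcome in which the conclusions of Lemma~\ref{lemma:pseudo} hold and no event $F_{S,T}$ occurs.

In this outcome, Lemma~\ref{lemma:obstructed} and the claim show that every $S\times T$ contains at least $s^2/2$ open pairs. As $F_{S,T}$ does not occur, one of them belongs to $\Gamma_j$, and its edges were added.
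\end{proof}

For $d\geq d_0$ and a positive integer $\ell$, let $C_{d,\ell}$ be the following coloring of the complete graph on $[\ell B]$. Replace each vertex of $G_d$ by an interval of $\ell$ vertices, keeping the order. Color a pair blue if its ends lie in the intervals of two adjacent vertices, and red otherwise. There is no blue triangle. From now on we regard each block as the corresponding interval of $[\ell B]$.

The reason for handling all levels at once is that every large set of vertices is well spread at some level.

\begin{lemma}\label{lemma:heavy}
If $W\subseteq[\ell B]$ and $|W|\geq 4sd\ell$, then some level has at least $2s$ blocks which each contain more than $\ell$ elements of $W$.
\end{lemma}

\begin{proof}
Call a block heavy if it contains more than $\ell$ elements of $W$, and light otherwise. The block of level $0$ is heavy, and all blocks of level $d$ are light. So each element of $W$ lies in a light half of some heavy block. The light halves of a heavy block contain at most $2\ell$ elements of $W$ in total. Hence there are at least $|W|/(2\ell)\geq 2sd$ heavy blocks, and they occupy at most $d$ levels.
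\end{proof}

\section{Random Matchings}\label{section:random}

We prove a lower bound for ordered graphs with an edge between any two long intervals, and an upper bound for ordered graphs with few edges between any two short intervals. A random matching has both properties at interval length about $\sqrt n$, and there the two bounds meet.

\begin{definition}
An ordered graph is \textit{$\ell$-joined} if it has an edge between any two disjoint intervals of $\ell$ vertices.
\end{definition}

\begin{lemma}\label{lemma:lower}
There is a constant $c>0$ such that every $\ell$-joined ordered graph $H$ on $n\geq 2$ vertices, where $1\leq\ell\leq n$, satisfies
$$r_<(H,K_3)\geq\frac{cn^2}{\ell\log^6 n}.$$
\end{lemma}

\begin{proof}
Let $x=2^{-22}n^2/(\ell^2\log^6 n)$. We must show that $r_<(H,K_3)=\Omega(\ell x)$. If $x<2^{d_0}$, this follows from $r_<(H,K_3)\geq n\geq\ell$. Otherwise let $d=\lfloor\log x\rfloor$, so that $d_0\leq d\leq 2\log n$ and $x/2\leq B\leq x$. Then
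$$4sd\ell\leq 196\,d^3\ell\sqrt B\leq 196\cdot 8\cdot 2^{-11}n\leq n.$$

Suppose that $C_{d,\ell}$ contains a red copy of $H$. By Lemma~\ref{lemma:heavy}, some level has $2s$ blocks which each contain more than $\ell$ vertices of the copy. Split them into two families of size $s$. By Theorem~\ref{thm:multiscale}, two of these blocks have only blue edges between them. But the vertices of the copy in these two blocks form disjoint intervals of $H$, each longer than $\ell$, so an edge of $H$ runs between them. This is a contradiction, so $r_<(H,K_3)>\ell B\geq\ell x/2$.
\end{proof}

For the upper bound we use the following form of the Lov\'asz local lemma. Suppose that each of finitely many events is determined by some members of a family of independent random variables. Suppose also that for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability none of the events occurs. This follows from the general local lemma \cite[Lemma 5.1.1]{Alon2016} by giving each event a weight equal to twice its probability.

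We will move each interval of $H$ rigidly, by its own random shift. A single edge may well become blue with large probability compared with the overall blue density. However, the edges leaving one interval go to many different places, so the sum of their probabilities is controlled by the blue degrees.

\begin{lemma}\label{lemma:upper}
Let $H$ be an ordered graph on $n$ vertices, and let $\mu$ be a positive integer. Suppose that the vertices of $H$ can be partitioned into $t$ independent intervals with at most $\mu$ edges between any two of them. Then $r_<(H,K_3)\leq 32t\mu n$.
\end{lemma}

\begin{proof}
Let the intervals be $A_1,\dots,A_t$ from left to right, and put $w=16\mu n$. Consider a coloring of the complete graph on $[2wt]$ with no blue triangle. Every blue neighborhood is a red clique, so we may assume that all blue degrees are less than $n$.

Divide $[2wt]$ into consecutive intervals $W_1,\dots,W_t$ of length $2w$. Independently for each $a$, choose $x_a$ uniformly from the first $w$ vertices of $W_a$, and map the vertices of $A_a$ in order to $x_a,x_a+1,\dots$. Since $|A_a|\leq w$, the image of $A_a$ lies in $W_a$, and the map preserves order.

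Let $\beta_{ab}$ be the number of blue edges between $W_a$ and $W_b$. A vertex of $H$ is sent to any given position with probability at most $1/w$. So an edge between $A_a$ and $A_b$ has a blue image with probability at most $\beta_{ab}/w^2$, and this event depends only on $x_a$ and $x_b$. The events of this kind that involve $x_a$ have total probability at most
$$\frac{\mu}{w^2}\sum_{b\neq a}\beta_{ab}\leq\frac{\mu\cdot 2wn}{w^2}=\frac18.$$
Each event involves two variables, so the local lemma applies. For some choice of $x_1,\dots,x_t$, all edges of $H$ have red images.
\end{proof}

For an explicit example, let $t\geq 3$ and $n=t(t-1)$. Divide $[n]$ into $t$ intervals of length $t-1$, and let $M$ be any matching with exactly one edge between every two of them. Then $M$ is $2t$-joined, and the two lemmas give
$$\Omega\left(n^{3/2}/\log^6 n\right)\leq r_<(M,K_3)\leq O\left(n^{3/2}\right).$$
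A random matching behaves in nearly the same way.

\begin{theorem}\label{thm:random}
If $M$ is chosen uniformly from all ordered matchings on $n$ vertices, then with high probability
$$\frac{n^{3/2}}{\log^7 n}\leq r_<(M,K_3)\leq 256\,n^{3/2}\log n.$$
\end{theorem}

\begin{proof}
Let $\ell=\lceil 4\sqrt{n\log n}\rceil$. With high probability $M$ is $\ell$-joined. This is \cite[Lemma 2.2]{Conlon2017}, and we include the short proof. Fix disjoint intervals $I,J$ of length $\ell$, and repeatedly reveal the partner of a vertex of $I$ whose partner is still unknown. This takes at least $\ell/2$ steps. Until a partner in $J$ is found, each step finds one with probability at least $\ell/n$. So there is no edge between $I$ and $J$ with probability at most $e^{-\ell^2/(2n)}\leq n^{-8}$, and there are at most $n^2$ choices of $(I,J)$. Lemma~\ref{lemma:lower} now gives $r_<(M,K_3)=\Omega(n^{3/2}/\log^{13/2}n)$, which implies the lower bound for large $n$.

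For the upper bound, note that if $k\leq n/4$, then any $k$ given disjoint pairs are all edges of $M$ with probability
$$\frac{1}{(n-1)(n-3)\cdots(n-2k+1)}\leq\left(\frac2n\right)^k.$$
So the probability that $M$ has at least $k$ edges in a given set of $P$ pairs is at most
\begin{equation}\label{eq:pairs}
\binom Pk\left(\frac2n\right)^k\leq\left(\frac{2eP}{kn}\right)^k.
\end{equation}

Divide $[n]$ into at most $\lceil\sqrt n\rceil$ intervals of length at most $\lceil\sqrt n\rceil$. There are at most $4n$ pairs between two given intervals, or inside one. For $k=\lceil\log n\rceil$ the bound (\ref{eq:pairs}) is then at most $(8e/k)^k=n^{-\omega(1)}$. So with high probability $M$ has at most $\log n$ edges between any two of the intervals, and at most $\log n$ edges inside any one.

The total number of pairs lying inside intervals is at most $n^{3/2}/2$. By (\ref{eq:pairs}) with $k=\lceil 6\sqrt n\rceil$, with high probability at most $6\sqrt n$ of them are edges of $M$. Cut the intervals just after the left end of each such edge. This leaves at most $8\sqrt n$ independent intervals, with at most $\log n$ edges between any two. Lemma~\ref{lemma:upper} completes the proof.
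\end{proof}

Neither lemma requires $H$ to be a matching. They therefore cover the whole range of densities between Theorem~\ref{thm:random} and the classical estimate for $r(K_n,K_3)$.

\begin{proposition}
Let $1/n\leq\rho\leq 1$, and let $H$ be the random ordered graph on $[n]$ in which each pair is an edge independently with probability $\rho$. Then with high probability
$$\frac{n^2\sqrt\rho}{\log^7 n}\leq r_<(H,K_3)\leq 96\,n^2\sqrt\rho\,\log n.$$
\end{proposition}

\begin{proof}
For $\ell=\lceil 2\sqrt{(\log n)/\rho}\rceil$, the graph fails to be $\ell$-joined with probability at most $n^2e^{-\rho\ell^2}=o(1)$. Lemma~\ref{lemma:lower} gives the lower bound.

Next divide $[n]$ into at most $n\sqrt\rho+1$ intervals of length at most $\lceil\rho^{-1/2}\rceil$. The number of edges between two given intervals, or inside one, is binomial with mean at most $4$. With high probability all these numbers are at most $\log n$. The total number of edges inside intervals is binomial with mean at most $n\sqrt\rho/2$, so by Chebyshev's inequality it is at most $n\sqrt\rho$ with high probability. Cutting as before, we apply Lemma~\ref{lemma:upper} with $t\leq 3n\sqrt\rho$.
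\end{proof}

\section{Random Matchings with $\chi_<(M)=\chi$}\label{section:chi}

In this section $\chi\geq 2$ is fixed, implicit constants may depend on $\chi$, and $n$ is large. We first identify the structure that the two bounds require, and show that almost every matching with $\chi_<(M)=\chi$ has it.

\begin{definition}
An ordered matching on $[n]$ is \textit{$\chi$-typical} if $[n]$ can be partitioned into independent intervals $P_1,\dots,P_\chi$, called its \textit{parts}, such that:
\begin{itemize}
\item[(i)] every part has at least $n/\chi^2$ vertices;
\item[(ii)] there is an edge between any two intervals $I,J$ that lie in different parts and satisfy $|I||J|\geq n\log^2 n$;
\item[(iii)] the parts can be subdivided into at most $2\sqrt n$ intervals in total, with at most $\log n$ edges between any two.
\end{itemize}
\end{definition}

The sizes of the parts are not prescribed in advance, so we sort matchings by the numbers of edges between parts. A \textit{profile} is an array $\mathbf m$ of nonnegative integers $m_{ij}=m_{ji}$, indexed by distinct $i,j\in[\chi]$, with $\sum_{i<j}m_{ij}=n/2$. It determines a partition of $[n]$ into consecutive, possibly empty, intervals $P_i$ of sizes $n_i=\sum_{j\neq i}m_{ij}$. Let $\mathcal M(\mathbf m)$ be the set of matchings with exactly $m_{ij}$ edges between $P_i$ and $P_j$ for all $i<j$, and let $m^*$ be the maximum of $|\mathcal M(\mathbf m)|$ over all profiles. Call $\mathbf m$ \textit{balanced} if every $m_{ij}$ is at least $n/\chi^2$. The following counting estimate is proved in Appendix~\ref{section:counting}.

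\begin{lemma}\label{lemma:balanced}
If a profile $\mathbf m$ is not balanced, then $|\mathcal M(\mathbf m)|\leq 2^{-\Omega(n)}m^*$.
\end{lemma}

\begin{lemma}\label{lemma:typical}
A uniformly random ordered matching on $n$ vertices with $\chi_<(M)=\chi$ is $\chi$-typical with high probability.
\end{lemma}

\begin{proof}
Fix a balanced profile $\mathbf m$. A uniformly random member of $\mathcal M(\mathbf m)$ is obtained from any fixed member by permuting each $P_i$ uniformly and independently. We show that it is $\chi$-typical with probability $1-n^{-\omega(1)}$, uniformly in $\mathbf m$. Property (i) is immediate.

For (ii), fix $I\subseteq P_i$ and $J\subseteq P_j$ with $|I||J|\geq n\log^2 n$. We may assume that $|I|\geq|J|$, and so $|I|\geq\sqrt n$. Permute $P_i$ first. The number of edges between $I$ and $P_j$ is hypergeometric with mean $m_{ij}|I|/n_i\geq|I|/\chi^2$. By the Chernoff bound for this distribution \cite[Theorem 2.10]{Janson2000}, it is less than $|I|/(2\chi^2)$ with probability at most $\exp(-|I|/(8\chi^2))$. Otherwise, when $P_j$ is permuted, all of these edges miss $J$ with probability at most
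$$\left(1-\frac{|J|}{n}\right)^{|I|/(2\chi^2)}\leq\exp\left(-\frac{\log^2 n}{2\chi^2}\right).$$
Both probabilities are $n^{-\omega(1)}$, and there are at most $n^4$ choices of $(I,J)$.

For (iii), subdivide the parts into at most $\sqrt n+\chi\leq 2\sqrt n$ intervals of length at most $\lceil\sqrt n\rceil$. Let $A\subseteq P_i$ and $A'\subseteq P_j$ be two of them, with $i\neq j$, and let $k=\lceil\log n\rceil$. The probability of at least $k$ edges between them is at most
$$\binom{|A|}{k}\left(\frac{|A'|}{n_j}\right)^k\leq\frac{(4\chi^2)^k}{k!}=n^{-\omega(1)},$$
and a union bound gives (iii).

Next, a $\chi$-typical matching has interval chromatic number exactly $\chi$. Indeed, suppose that $[n]$ is partitioned into fewer than $\chi$ intervals. Each part shares at least $n/\chi^3$ vertices with one of them, and two parts do so with the same interval. By (ii), that interval is not independent.

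By Lemma~\ref{lemma:balanced}, the maximum $m^*$ is attained by a balanced profile. So at least $m^*/2$ matchings have $\chi_<(M)=\chi$. On the other hand, each matching with $\chi_<(M)=\chi$ lies in some $\mathcal M(\mathbf m)$, and there are at most $n^{\chi^2}$ profiles. The number of such matchings that are not $\chi$-typical is therefore at most $n^{\chi^2}\left(2^{-\Omega(n)}+n^{-\omega(1)}\right)m^*=o(m^*)$.
\end{proof}

A $\chi$-typical matching is not $\ell$-joined for any small $\ell$, since it has no edges inside a part. In a red copy, different parts may be well spread at different levels. Still, among $\chi$ levels two must be close, and we lose only the ratio between their block lengths.

\begin{theorem}\label{thm:chi}
Fix $\chi\geq 2$. If $M$ is chosen uniformly from the ordered matchings on $n$ vertices with $\chi_<(M)=\chi$, then with high probability
$$\frac{n^{\frac32-\frac{1}{4\chi-2}}}{\log^8 n}\leq r_<(M,K_3)\leq 64\,n^{3/2}\log n.$$
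\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:typical} we may assume that $M$ is $\chi$-typical. The upper bound follows from (iii) and Lemma~\ref{lemma:upper}.

For the lower bound, put $\theta=1/(2\chi-2)$. Let $d$ be the largest integer for which $B=2^d$ satisfies $B^{1+\theta}\leq n/\log^9 n$. Then $d_0\leq d\leq\log n$. With $s$ as in (\ref{eq:parameters}), let
$$\ell=\left\lfloor\frac{n}{4\chi^2sd}\right\rfloor=\Omega\left(\frac{n}{\sqrt B\log^3 n}\right).$$

Suppose that $C_{d,\ell}$ contains a red copy of $M$, and identify each part $P_i$ with its image. By (i) and Lemma~\ref{lemma:heavy}, for each $i$ there is a level $j_i$ with $2s$ blocks which each contain more than $\ell$ vertices of $P_i$. In particular $2^{j_i}\geq 2s\geq\sqrt B$, so $d/2\leq j_i\leq d$. Among these $\chi$ levels, there are two with distinct indices $a,b$ such that $0\leq j_b-j_a\leq\theta d$.

Each of the $2s$ blocks found for $P_a$ splits into at most $B^\theta$ blocks of level $j_b$, and one of these contains more than $\ell B^{-\theta}$ vertices of $P_a$. We can thus choose disjoint families $S,T$ of $s$ blocks of level $j_b$, such that each block in $S$ contains more than $\ell B^{-\theta}$ vertices of $P_a$, and each block in $T$ contains more than $\ell$ vertices of $P_b$.

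By Theorem~\ref{thm:multiscale}, some $x\in S$ and $y\in T$ have only blue edges between them. The sets $I=P_a\cap x$ and $J=P_b\cap y$ are intervals of $M$, and
$$|I||J|>\frac{\ell^2}{B^{\theta}}=\Omega\left(\frac{n^2}{B^{1+\theta}\log^6 n}\right)=\Omega(n\log^3 n).$$
By (ii), an edge of $M$ runs between $I$ and $J$, which is a contradiction. Hence
$$r_<(M,K_3)>\ell B=\Omega\left(\frac{n\sqrt B}{\log^3 n}\right)=\Omega\left(\frac{n}{\log^3 n}\left(\frac{n}{\log^9 n}\right)^{\frac{1}{2+2\theta}}\right).$$
Since $\frac{1}{2+2\theta}=\frac12-\frac{1}{4\chi-2}$, the total power of $\log n$ in the denominator is less than $15/2$. The stated bound follows for large $n$.
\end{proof}

\section{Future Work}\label{section:future}

The main question left by Theorem~\ref{thm:random} is whether any matching is substantially worse than a random one. We believe not.

\begin{conjecture}
The maximum of $r_<(M,K_3)$ over all ordered matchings $M$ on $n$ vertices is $n^{3/2+o(1)}$.
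\end{conjecture}

We have proved the lower bound in this conjecture. Lemma~\ref{lemma:upper} cannot by itself give the upper bound, because it is weak when the edges travel in large bundles. For the matching that joins $i$ to $n+1-i$, every admissible partition has $t\mu\geq n/2$, even though its Ramsey number against a triangle is linear \cite{Rohatgi2019}. Matchings that are bundled at every scale, with the bundles permuted at each scale, seem to be the hardest case.

For fixed $\chi$, Theorem~\ref{thm:chi} leaves a gap of $1/(4\chi-2)$ in the exponent. In particular, the problem of Balko and Poljak \cite{Balko2024} on random matchings with $\chi_<(M)=2$ now has an answer between $n^{4/3-o(1)}$ and $n^{3/2+o(1)}$. Our construction only joins blocks of equal length. To do better along the same lines, one would have to join short blocks to long ones without creating too many triangles.

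Finally, it would be interesting to find the correct power of $\log n$ in Theorem~\ref{thm:random}, or even its sign.

\appendix

\section{Counting Matchings by Profile}\label{section:counting}

\begin{restateC}
If a profile $\mathbf m$ is not balanced, then $|\mathcal M(\mathbf m)|\leq 2^{-\Omega(n)}m^*$.
\end{restateC}

\begin{proof}
A member of $\mathcal M(\mathbf m)$ is specified by splitting each $P_i$ into sets of sizes $m_{ij}$ and then choosing a bijection for each pair $i<j$. Thus
$$|\mathcal M(\mathbf m)|=\frac{\prod_i n_i!}{\prod_{i<j}m_{ij}!}.$$
Put $q_{ij}=m_{ij}/n$ and $q_i=\sum_{j\neq i}q_{ij}=n_i/n$. The numbers $q_{ij}$ form a symmetric probability distribution $q$ on ordered pairs of distinct indices. With the convention $0\ln 0=0$, Stirling's formula gives
$$\ln|\mathcal M(\mathbf m)|=\frac n2\big(\ln n-1-f(q)\big)+O(\ln n),$$
where
$$f(q)=\sum_{i\neq j}q_{ij}\ln q_{ij}-2\sum_i q_i\ln q_i=\sum_{i\neq j}q_{ij}\ln\frac{q_{ij}}{q_iq_j}.$$
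By Jensen's inequality and then the Cauchy--Schwarz inequality,
$$f(q)\geq-\ln\sum_{i\neq j}q_iq_j=-\ln\Big(1-\sum_i q_i^2\Big)\geq\ln\frac{\chi}{\chi-1}.$$
Equality holds exactly when all $q_i$ equal $1/\chi$ and $q_{ij}$ is proportional to $q_iq_j$, that is, when every $q_{ij}$ equals $1/(\chi(\chi-1))$.

The function $f$ is continuous, and the distributions with some $q_{ij}\leq 1/\chi^2$ form a compact set which does not contain the minimizer. So on this set $f$ exceeds its minimum by at least some $\delta=\delta(\chi)>0$. On the other hand, for a profile whose entries differ by at most $1$, the value of $f$ is within $o(1)$ of the minimum. Comparing the two gives $|\mathcal M(\mathbf m)|\leq e^{-(\delta/2-o(1))n}m^*$.
\end{proof}

\end{document}
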